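\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths characterize $p$-groups of small rank]{A characterization of abelian $p$-groups of small rank via sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. It is conjectured that the system of sets of lengths of $H$ determines $G$ whenever the Davenport constant of $G$ is at least four. We prove this for every $p$-group of odd order whose rank $r$ and smallest invariant factor $n_1$ satisfy $p\ge 2r+3$ or $n_1\ge 1000\,r$. The other invariant factors are arbitrary, and so is the group with which $G$ is compared.
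\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $H$ be a Krull monoid with class group $G$ in which each class contains a prime divisor, such as the monoid of nonzero integers of an algebraic number field. The set of lengths $\mathsf L(a)$ of an element $a\in H$ consists of all $k$ for which $a$ is a product of $k$ irreducibles. The system $\mathcal L(H)$ of all these sets coincides with the corresponding system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$. Thus the class group determines the sets of lengths. The Characterization Problem asks for the converse.

\begin{enumerate}
\item[] \emph{Suppose that $G$ is finite with Davenport constant $\mathsf D(G)\ge4$. Is every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ isomorphic to $G$?}
\end{enumerate}

The answer is conjectured to be positive. Geroldinger and Schmid proved this for groups of rank at most two \cite{GS1}, and for the small groups whose sets of lengths are (almost) arithmetical progressions \cite[Corollary 1.2]{GS2}. The homocyclic groups $C_n^r$ were studied in \cite{GZ2,Zh1,Zh2} and recently settled by Zhong \cite{Zh3}. For groups of higher rank with unequal invariant factors, the literature known to us covers only a few special families. Our main result deals with $p$-groups of every rank, and it does not restrict the ratios of the invariant factors.

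\begin{theorem}\label{1.1}
Let $p$ be an odd prime and let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ be a $p$-group, where $1<n_1\mid\ldots\mid n_r$. Suppose that
\[
p\ge 2r+3\qquad\text{or}\qquad n_1\ge 1000\,r .
\]
Then every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ is isomorphic to $G$.
\end{theorem}

For instance, the theorem covers all $p$-groups of rank three or four with $p\ge11$. It is not restricted to bounded rank, since $r$ may grow linearly with $n_1$. The Characterization Problem in full generality remains open (see Remark \ref{3.5}).

\begin{corollary}\label{1.2}
Let $H$ and $H'$ be Krull monoids with prime divisors in all classes, and suppose that the class group of $H$ is as in Theorem \ref{1.1}. Then $\mathcal L(H)=\mathcal L(H')$ if and only if the two class groups are isomorphic.
\end{corollary}

Known results on minimal distances show that $G'$ in Theorem \ref{1.1} is a $p$-group with $\mathsf D(G')=\mathsf D(G)$. The new step is that, among such groups, one set of lengths suffices to recognize $G$.

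\begin{theorem}\label{1.3}
Let $G$ be as in Theorem \ref{1.1}, with $r\ge2$. There is an explicit set $L\in\mathcal L(G)$ such that every finite abelian $p$-group $K$ with $\mathsf D(K)=\mathsf D(G)$ and $L\in\mathcal L(K)$ is isomorphic to $G$. If $p\ge2r+3$ or $r\not\equiv1\pmod4$, one can take
\[
L=\Big\{2+\sum_{i\in I}(n_i-2)\ \Big|\ I\subset[1,r]\Big\}\cup\{\mathsf D(G)\}.
\]
\end{theorem}

Sets of lengths containing $2$ and $\mathsf D(G)$ come from minimal zero-sum sequences of maximal length, and they were used for the Characterization Problem in \cite{BGGP}. Such sequences are classified in rank two, but not in general. We do not need a classification. The gaps of $L$ force the sequence to have pairwise distinct subsums once $O(r)$ terms are deleted, and a counting argument then shows that it is close to a standard sequence built from a basis. This counting argument is related to the work of Klopsch and Lev on positive diameters \cite{KL}. Finally, congruences for the elements of $L$ give the exact structure.

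Section \ref{2} fixes notation and states the results that we quote. The proofs are given in Section \ref{3}.

\section{Background on sets of lengths}\label{2}

For $a,b\in\Z$, we write $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Our notation follows \cite{GHK}.

\smallskip\noindent
{\bf Groups.} Let $K$ be a finite abelian group with invariant factors $b_1\ge b_2\ge\ldots$, where we put $b_i=1$ if $i$ exceeds the rank $\mathsf r(K)$. We set $\mathsf d^*(K)=\sum_i(b_i-1)$. Two standard facts will be used. First, a cyclic subgroup of order $b_1=\exp(K)$ is a direct summand. Second, the $i$-th largest invariant factor of a subgroup divides $b_i$. Hence a subgroup $K_0$ generated by $j$ elements satisfies
\begin{equation}\label{sub}
|K_0|\le b_1\cdot\ldots\cdot b_j\qquad\text{and}\qquad \mathsf d^*(K_0)\le\sum_{i=1}^j(b_i-1).
\end{equation}

\smallskip\noindent
{\bf Zero-sum sequences.} A sequence $S$ over $K$ is an element of the free abelian monoid with basis $K$. We denote its length by $|S|$, its support by $\supp(S)$, and the multiplicity of $g$ in $S$ by $\mathsf v_g(S)$. Negating all terms gives $-S$. The sequences with sum zero form a monoid $\mathcal B(K)$, whose atoms are the minimal zero-sum sequences. The Davenport constant $\mathsf D(K)$ is the largest length of an atom, and every sequence of length at least $\mathsf D(K)$ is divisible by an atom.

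\begin{proposition}\label{2.1}
Let $K$ be a finite abelian $p$-group. In the group algebra $\mathbb F_p[K]$, every product of more than $\mathsf d^*(K)$ factors of the form $1-X^g$, with $g\in K$, is zero. Moreover, $\mathsf D(K)=1+\mathsf d^*(K)$.
\end{proposition}

\begin{proof}
This is due to Olson \cite{Ol}.
\end{proof}

\smallskip\noindent
{\bf Sets of lengths.} We set $\mathcal L(K)=\{\mathsf L(B)\mid B\in\mathcal B(K)\}$. A Krull monoid with class group $K$ and prime divisors in all classes has the same system \cite[Theorem 3.4.10]{GHK}, so Corollary \ref{1.2} follows from Theorem \ref{1.1}. Let $\Delta_1(K)$ be the set of all $d\in\N$ such that $\mathcal L(K)$ contains arbitrarily long almost arithmetical progressions with difference $d$ \cite[Definition 4.3.12]{GHK}. This set depends only on $\mathcal L(K)$.

\begin{proposition}\label{2.2}
Let $G$ be a finite abelian group with $\mathsf D(G)\ge4$, exponent $n$ and rank $r$.
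\begin{enumerate}
\item If $G'$ is an abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'$ is finite and $\mathsf D(G')=\mathsf D(G)$.
\item $[1,r-1]\subset\Delta_1(G)$ and $\max\Delta_1(G)=\max\{n-2,r-1\}$.
\item Every $d\in\Delta_1(G)$ satisfies $d\le\max\{r-1,\lfloor n/2\rfloor-1\}$ or $d\ge n-r-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1., see \cite{Ka} and \cite[Proposition 7.3.1]{GHK}. For 2. and 3., see \cite[Section 6.8]{GHK}, \cite[Theorem 1.1]{GZ1} and \cite[Theorem 1.1]{Zh1}, or the summary in \cite[Section 2]{Zh2}.
\end{proof}

The following consequence is a standard application of these results.

\begin{lemma}\label{2.3}
In the situation of Proposition \ref{2.2}.1, suppose that $n\ge2r+3$. Then $\exp(G')=n$.
\end{lemma}

\begin{proof}
The number $d=\lfloor n/2\rfloor$ satisfies $r-1<d<n-r-1$. Hence $d\notin\Delta_1(G)=\Delta_1(G')$, and so $\mathsf r(G')-1<d\le n-2$. Comparing the maxima of the two sets yields $\exp(G')-2=n-2$.
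\end{proof}

\section{A characterization of $p$-groups of small rank}\label{3}

Throughout this section, $p$ is an odd prime and $K$ is a finite abelian $p$-group with invariant factors $b_1\ge b_2\ge\ldots$.

We call a sequence $S$ over $K$ \emph{dissociated} if distinct subsequences have distinct sums. Equivalently, $\sum_g c_gg=0$ with $|c_g|\le\mathsf v_g(S)$ for all $g$ implies that all $c_g$ vanish. Its \emph{defect} is $\mathsf d^*(K)-|S|$.

\begin{lemma}\label{3.1}
Let $\rho\in\N$, and let $S$ be a dissociated sequence over $K$ with defect $e\le\rho$.
\begin{enumerate}
\item We have $e\ge0$.
\item Suppose that $K\ne\{0\}$, and that $b_1\ge7\rho$ or $p\ge2\rho+3$. Then there is a $g\in\supp(S)$ with $\ord(g)=b_1$ and $\mathsf v_g(S)\ge b_1-1-\rho$ such that the other elements of $\supp(S)$ have distinct images in $K/\langle g\rangle$, and the image of $Sg^{-\mathsf v_g(S)}$ is dissociated with defect at most $\rho$.
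\item If $\mathsf d^*(K)>84\rho$, then there is a zero-sum sequence $Y$ with $\mathsf v_g(Y)\le\frac32\mathsf v_g(S)$ for all $g\in K$ and
\[
9\rho<|Y|\le 9\rho+1+\max\{168\rho,\,b_1-1\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $S=g_1^{u_1}\cdot\ldots\cdot g_t^{u_t}$ with distinct $g_i$ and $u_1\ge\ldots\ge u_t\ge1$. Put $u_i=0$ for $i>t$, and $a_i=u_i+1$ for all $i$. Counting subsums and using \eqref{sub}, we get $a_1\cdots a_j\le b_1\cdots b_j$ for every $j$. Since the $a_i$ are non-increasing, partial summation gives $\sum_i a_i\log(b_i/a_i)\ge0$. Therefore
\begin{equation}\label{psi}
e=\sum_i(b_i-a_i)\ge\sum_i\psi(a_i,b_i),
\end{equation}
where
\[
\psi(a,b)=b-a-a\log\frac ba=\int_a^b\frac{\tau-a}{\tau}\,d\tau\ge\frac{(b-a)^2}{2\max\{a,b\}}\ge0 .
\]

2. Assume that $a_1\le b_1/2$. Then $\rho\ge\psi(b_1/2,b_1)=\frac12(1-\log2)b_1>b_1/7$. So we have $p\ge2\rho+3$, and $b_1=p$ because $p^2>7\rho$. As $S$ is dissociated, the coefficient of $X^0$ in
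\[
\prod_{i=1}^t(1-X^{g_i})^{u_i}(1-X^{-g_i})^{u_i}
\]
equals $\prod_i\binom{2u_i}{u_i}$. This is nonzero modulo $p$, since $2u_i<p$. Proposition \ref{2.1} yields $2|S|\le\mathsf d^*(K)$, whence $e\ge(p-1)/2>\rho$, a contradiction.

Thus $\ord(g_1)\ge a_1>b_1/2$, which gives $\ord(g_1)=b_1$ and $2u_1+1\ge b_1$. Every element of $\langle g_1\rangle$ is therefore of the form $cg_1$ with $|c|\le u_1$. Consequently, $\sum_{i\ge2}c_ig_i\in\langle g_1\rangle$ with $|c_i|\le u_i$ implies that all $c_i$ vanish. So the images of $g_2,\ldots,g_t$ are distinct, and the image of $Sg_1^{-u_1}$ is dissociated. Its defect is $e-(b_1-1-u_1)$, which is at most $e$ and, by 1., nonnegative. Hence $g=g_1$ has the required properties.

3. Let $j$ be minimal such that $\beta=\sum_{i\le j}(b_i-1)>84\rho$. Then $\beta\le\max\{168\rho,b_1-1\}$. For $i\le j$, put $\varepsilon_i=\max\{b_i-a_i,0\}$. By \eqref{psi}, we have $\sum_{i\le j}\varepsilon_i^2/b_i\le2\rho$. From $2\varepsilon_i\le6\varepsilon_i^2/b_i+b_i/6$ and $b_i\le\frac32(b_i-1)$ we obtain
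\[
2\sum_{i\le j}\varepsilon_i\le12\rho+\beta/4 .
\]
Since $b_i-1$ is even, $\lfloor3u_i/2\rfloor\ge\frac32(b_i-1)-2\varepsilon_i$. So the sequence $R=\prod_{i\le\min\{j,t\}}g_i^{\lfloor3u_i/2\rfloor}$ has length at least $\frac54\beta-12\rho>\beta+9\rho$. By \eqref{sub} and Proposition \ref{2.1}, its terms generate a group with Davenport constant at most $\beta+1$. Thus we can remove atoms of length at most $\beta+1$ from $R$, one at a time, until more than $9\rho$ terms have been removed. Let $Y$ be the product of these atoms.
\end{proof}

Next we describe the factorizations of $U(-U)$, where $U$ is an atom over $K$ with $|U|\ge3$. Put $v_g=\mathsf v_g(U)$, and note that $\supp(U)$ and $-\supp(U)$ are disjoint. A \emph{relation} of $U$ is a nonzero integer vector $x=(x_g)_{g\in\supp(U)}$ with $\sum x_gg=0$ and $|x_g|\le v_g$ for all $g$. We set
\[
\|x\|=\sum_g|x_g|\qquad\text{and}\qquad S_x=\prod_{x_g>0}g^{x_g}\prod_{x_g<0}(-g)^{-x_g}.
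\]
We say that $x$ is \emph{irreducible} if $S_x$ is an atom. Relations $y_1,\ldots,y_m$ are \emph{disjoint} if $\sum_i|y_{i,g}|\le v_g$ for all $g$. A factorization $S_x=S_{y_1}\cdot\ldots\cdot S_{y_m}$ into atoms is called a \emph{decomposition of $x$ into $m$ parts}; the parts $y_i$ are then disjoint and irreducible. Finally, we put
\[
\mathcal T(U)=\big\{t\in\N\ \big|\ |U|-t\in\mathsf L\big(U(-U)\big)\big\}.
\]

\begin{lemma}\label{3.2}
Let $U$ be an atom over $K$ with $|U|\ge3$.
\begin{enumerate}
\item If $y_1,\ldots,y_m$ are disjoint irreducible relations, where $m\ge1$, then $\sum_i(\|y_i\|-2)\in\mathcal T(U)$. In particular, if $x$ has a decomposition into $m$ parts, then $\|x\|-2m\in\mathcal T(U)$.
\item Let $t\in\mathcal T(U)$. In a factorization of $U(-U)$ of length $|U|-t$, the atoms of length at least three have the form $S_{y_1},\ldots,S_{y_k}$, where the $y_i$ are irreducible relations, $k\ge2$, $\sum_iy_i=0$, and $\sum_i(\|y_i\|-2)=2t$.
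\end{enumerate}
\end{lemma}

\begin{proof}
The atoms dividing $U(-U)$ are the pairs $g(-g)$ and the sequences $S_y$ with $y$ irreducible, and the latter have length at least three. In 1., the sequence $U(-U)$ is the product of $\prod_iS_{y_i}S_{-y_i}$ and $|U|-\sum_i\|y_i\|$ pairs. In 2., the elements $g$ and $-g$ occur equally often in $\prod_iS_{y_i}$. This gives $\sum_iy_i=0$ and hence $k\ge2$. The last equation follows by counting terms.
\end{proof}

For a $p$-group with invariant factors $m_1,\ldots,m_r>1$, we use the abbreviation
\[
A(m_1,\ldots,m_r)=\Big\{r-1+\sum_{i\in I}(m_i-2)\ \Big|\ I\subset[1,r]\Big\}.
\]

\begin{lemma}\label{3.3}
Let $(e_1,\ldots,e_r)$ be a basis of $K$, where $r\ge2$ and $\ord(e_i)=m_i\ge5$. The $m_i$ may be in any order.
\begin{enumerate}
\item $U=(e_1+\ldots+e_r)\prod_{i=1}^re_i^{m_i-1}$ is an atom of length $\mathsf D(K)$, and $\mathcal T(U)=A(m_1,\ldots,m_r)$.
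\item If $r\ge3$, then $V=(e_1+e_2)(e_2+\ldots+e_r)\,e_2^{m_2-2}\prod_{i\ne2}e_i^{m_i-1}$ is an atom of length $\mathsf D(K)$, and
\[
\mathcal T(V)=A(m_1,\ldots,m_r)\cup\{1,m_1-1\}\cup\Big\{r-2+\sum_{i\in I}(m_i-2)\ \Big|\ I\subset[3,r]\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Clearly $U$ is an atom of length $\mathsf D(K)$. Up to sign, its relations have entry $1$ at $e_1+\ldots+e_r$ and entry $-1$ or $m_i-1$ at each $e_i$. All of them are irreducible, and $k=2$ in Lemma \ref{3.2}.2. The formula follows.

2. A zero-sum subsequence containing exactly one of the first two terms of $V$ would need $m_2-1$ copies of $e_2$. Hence $V$ is an atom, and its length is $\mathsf D(K)$. Call the entries $(\alpha,\beta)$ of a relation $y$ at these two terms its type. Then $(\alpha,\beta)\ne(0,0)$, and the entries at $e_1$, $e_2$ and $e_i$ for $i\ge3$ are congruent to $-\alpha$, $-\alpha-\beta$ and $-\beta$ modulo $m_1$, $m_2$ and $m_i$, respectively. Writing $\Sigma_I=\sum_{i\in I}(m_i-2)$, we obtain the following list of all relations, up to sign.
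\[
\begin{array}{c|c|l}
\text{type}&\text{entry at }e_2&\text{values of }\|y\|-2\\ \hline
(1,0)&-1&1,\ m_1-1\\
(0,1)&-1&r-2+\Sigma_I,\quad I\subset[3,r]\\
(1,-1)&0&r-1+\Sigma_I,\quad 2\notin I\subset[1,r]\\
(1,1)&m_2-2&r-1+\Sigma_I,\quad 2\in I\subset[1,r]\\
(1,1)&-2&\text{not needed}
\end{array}
\]
A relation with more than one part has one part of type $\pm(1,0)$ and one of type $\pm(0,1)$, and their entries at $e_2$ have the same sign. So the reducible relations are precisely those in the last row. By Lemma \ref{3.2}.1, the stated set is contained in $\mathcal T(V)$.

Conversely, consider $t$ and $y_1,\ldots,y_k$ as in Lemma \ref{3.2}.2. At most two of the $y_i$ have $\alpha\ne0$, and at most two have $\beta\ne0$. If $k=2$, then $t=\|y_1\|-2$. Otherwise, there are $y$ of type $\pm(1,0)$ and $y'$ of type $\pm(0,1)$ such that the $y_i$ are either $y,-y,y',-y'$ or $y,y',-y-y'$. In the second case, $-y-y'$ is irreducible, so that $\|y+y'\|=\|y\|+\|y'\|-2$. In both cases, $t=(\|y\|-2)+(\|y'\|-2)$, which lies in $A(m_1,\ldots,m_r)$.
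\end{proof}

The following proposition is the main step. It makes no assumption on the rank of $K$.

\begin{proposition}\label{3.4}
Let $2\le r\le\rho$ be integers and let $q$ be a power of $p$. Let $U$ be an atom over $K$ with $|U|=\mathsf D(K)\equiv1-r\pmod q$ which has a dissociated subsequence of defect at most $\rho$. Suppose that every relation $x$ of $U$ satisfies
\begin{equation}\label{window}
\|x\|\equiv|U|+i(x)\pmod q\qquad\text{for some }i(x)\in[0,2\rho],
\end{equation}
and that one of the following conditions holds.
\begin{enumerate}
\item[(A)] $q=p\ge2\rho+3$, and all $i(x)$ are even.
\item[(B)] $q\ge360\rho$.
\end{enumerate}
Let $s$ be the number of indices $j$ with $b_j\ge q$. Then there are distinct $g_1,\ldots,g_s\in\supp(U)$ with the following properties, where $T_j=\langle g_1,\ldots,g_j\rangle$.
\begin{enumerate}
\item Let $j\le s$, and for each $i\le j$ let $I_i$ be a set of $b_i$ consecutive integers. Then each element of $T_j$ has a unique representation $\sum_{i\le j}c_ig_i$ with $c_i\in I_i$.
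\item If $j\le s$ and $\sum_{i\le j}c_ig_i=0$, then $b_j$, and hence $q$, divides all $c_i$.
\item The integers $\delta_j=b_j-v_{g_j}$ are positive, and $\delta=\delta_1+\ldots+\delta_s\le\rho$.
\item There is a relation $x^*$ with $x^*_g=v_g$ for $g\notin\{g_1,\ldots,g_s\}$, and with $x^*_{g_j}<0$ and $x^*_{g_j}\equiv-\delta_j\pmod q$ for all $j\le s$.
\item $\mathsf d^*(K/T_s)=s-r$, and exactly $1+\delta-r$ terms of $U$ lie outside $\{g_1,\ldots,g_s\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_0$ be the given dissociated subsequence. Applying Lemma \ref{3.1}.2 $s$ times, we find $g_1,\ldots,g_s$ such that $g_j+T_{j-1}$ has order $b_j=\exp(K/T_{j-1})$ and $\delta_j\le\rho+1$. Moreover, the group $Q=K/T_s$ has invariant factors $b_{s+1},b_{s+2},\ldots$, and the image in $Q$ of the remaining terms of $U_0$ is dissociated with defect at most $\rho$.

1. Determine $c_j,c_{j-1},\ldots,c_1$ in this order.

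2. By induction, $T_j$ is a direct summand of $K$ isomorphic to $C_{b_1}\oplus\ldots\oplus C_{b_j}$. Thus $T_j/b_jT_j\cong C_{b_j}^j$. The surjection $(\Z/b_j\Z)^j\to T_j/b_jT_j$ defined by $g_1,\ldots,g_j$ is therefore injective.

3. and 4. Write $b_jg_j+\sum_{i<j}t_ig_i=0$ with $t_i\in[0,b_i-1]$. By 2., we have $q\mid t_i$, and so $t_i\le b_i-q\le v_{g_i}$. If $\delta_j\le0$, then $g_j^{b_j}\prod_{i<j}g_i^{t_i}$ is a zero-sum subsequence of $U$, and hence equal to $U$. This is impossible because $q\nmid|U|$. Thus $1\le\delta_j\le\rho+1<q/2$.

Let $k\in[1,s]$. Choose $c_j\in[-b_j,-1]$ for $j\le k$ and $c_j\in[0,b_j-1]$ for $j>k$ such that $\sum c_jg_j=\sum v_{g_j}g_j$. By 2., we have $c_j\equiv-\delta_j\pmod q$. It follows that $|c_j|\le b_j-q+\delta_j\le v_{g_j}$ for $j\le k$, and that $c_j\le v_{g_j}$ for $j>k$. Replacing each entry $v_{g_j}$ of the vector $(v_g)$ by $c_j$, we obtain a relation $x^{(k)}$ with
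\[
\|x^{(k)}\|\equiv|U|+2(\delta_1+\ldots+\delta_k)\pmod q .
\]
If $\delta_1+\ldots+\delta_{k-1}\le\rho$, then $\delta_1+\ldots+\delta_k\le2\rho+1$. Under either of the conditions (A) and (B), the congruence \eqref{window} now forces $\delta_1+\ldots+\delta_k\le\rho$. This proves 3. by induction, and we set $x^*=x^{(s)}$. (If $s=0$, we set $x^*=(v_g)$.)

5. Let $X=\supp(U)\setminus\{g_1,\ldots,g_s\}$. Since $|U|=1+\mathsf d^*(Q)+\sum_{j\le s}(b_j-1)$, we have
\begin{equation}\label{count}
\mathsf d^*(Q)\equiv s-r\pmod q\qquad\text{and}\qquad\sum_{g\in X}v_g=1+\mathsf d^*(Q)+\delta-s .
\end{equation}
So it suffices to show that $\mathsf d^*(Q)=s-r$. Note that $s\le\delta\le\rho$. The claim follows from \eqref{count} in case (A), where $Q$ is trivial, and also in case (B) if $\mathsf d^*(Q)\le84\rho$.

Assume that (B) holds and that $\mathsf d^*(Q)>84\rho$. Then $\mathsf d^*(Q)\ge q-\rho$ by \eqref{count}. Since $\exp(Q)\le q/3$, Lemma \ref{3.1}.3 provides integers $y_g$, for $g\in X$, with
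\[
0\le y_g\le\tfrac32v_g,\qquad\sum_{g\in X}y_gg\in T_s,\qquad 9\rho<\sum_{g\in X}y_g<\frac q2-2\rho .
\]
Put $z_g=v_g-y_g$ and $h=\sum_{g\in X}(v_g-|z_g|)$. As $v_g-|z_g|=\min\{y_g,2v_g-y_g\}$ lies between $y_g/3$ and $y_g$, we have $|z_g|\le v_g$ and
\begin{equation}\label{h}
3\rho<h<\frac q2-2\rho .
\end{equation}
In particular, $h<\sum_{g\in X}v_g$, so the $z_g$ are not all zero. Furthermore, $\sum_{g\in X}z_gg\in T_s$. By 1., the $z_g$ can be completed to relations $x^+$ and $x^-$ whose entries at $g_j$ satisfy
\[
c_j^+\in[1-\delta_j,\,b_j-\delta_j]\qquad\text{and}\qquad c_j^-\in[\delta_j-b_j,\,\delta_j-1].
\]
By 2., we have $c_j^+\equiv c_j^-\pmod q$. Both $|c_j^+|-c_j^+$ and $|c_j^-|+c_j^-$ lie in $[0,2\delta_j]$, and $\sum_{g\in X}|z_g|\equiv|U|+\delta-h\pmod q$. Hence
\[
\|x^+\|+\|x^-\|\equiv2(|U|+\delta-h)+\eta\pmod q\qquad\text{for some }\eta\in[0,4\rho].
\]
By \eqref{window}, $2h$ is congruent modulo $q$ to $2\delta+\eta-i(x^+)-i(x^-)$, which lies in $[-4\rho,6\rho]$. This contradicts \eqref{h}.
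\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
Put $D=\mathsf D(G)$ and $A=A(n_1,\ldots,n_r)$. We distinguish two cases.

\smallskip\noindent
CASE 1: $p\ge2r+3$ or $r\not\equiv1\pmod4$. We put $\mathcal T=A$.

\smallskip\noindent
CASE 2: $p<2r+3$ and $r\equiv1\pmod4$, so that $r\ge5$. We put $\mathcal T=A\cup A_1\cup A_3$, where
\[
A_1=\{1,n_1-1\}\qquad\text{and}\qquad A_3=\Big\{r-2+\sum_{i\in I}(n_i-2)\ \Big|\ I\subset[3,r]\Big\}.
\]

In both cases, the set $L=\{D\}\cup(D-\mathcal T)$ lies in $\mathcal L(G)$ by Lemma \ref{3.3}, and in CASE 1 it is the set given in the theorem. We put $q=p$ if $p\ge2r+3$, and otherwise $q=n_1\ge1000r$. Then $q$ divides all $n_i$, and $D\equiv1-r\pmod q$. The element of $A$ belonging to a set $I$ is congruent to $r-1-2|I|$ modulo $q$, and this residue determines $|I|$.

If $q\ge1000r$, write an integer $t$ as $t=mq+o$ with $|o|<q/2$. We call $o$ the \emph{offset} of $t$, and $o+2m\bmod4$ its \emph{colour}. All elements of $\mathcal T$ have offsets in $[-r-1,r-1]$, so the colour of a sum of two of them is the sum of their colours. Since all $n_i/q$ are odd, the elements of $A$ have colour $r-1$. In CASE 2, the elements of $A$, $A_1$ and $A_3$ have colours $0$, $1$ and $3$, respectively. In particular, $A$ then consists of the elements of $\mathcal T$ with even offset.

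Suppose that $\mathsf D(K)=D$ and that $B\in\mathcal B(K)$ satisfies $\mathsf L(B)=L$. Since $2\in L$, the sequence $B$ is a product of two atoms, and $0\nmid B$ because $L\ne\{2\}$. Thus $|B|\le2D$, and a factorization of length $D$ consists of pairs $g(-g)$. Each pair is split between the two atoms. Therefore $B=U(-U)$, where $U$ is an atom with $|U|=D$ and $\mathcal T(U)=\mathcal T$.

\smallskip\noindent
{\bf A1.} \emph{The hypotheses of Proposition \ref{3.4} hold, with $\rho=r$ in CASE 1 and with $\rho=2r+2$ in CASE 2.}

\smallskip\noindent
\emph{Proof of {\bf A1} in CASE 1.} We first show that $(A+A)\cap A=\emptyset$. If $q\ge1000r$, this follows from the colours, since $r-1\not\equiv0\pmod4$. Let $q=p\ge2r+3$, and assume that the elements belonging to $I$ and $I'$ add up to the element belonging to $I''$. Put $\kappa=|I|+|I'|-|I''|\in[-r,2r]$. Reduction modulo $p-1$ gives $\kappa\equiv r-1$, and so $\kappa=r-1$. Reduction modulo $p$ gives $2\kappa\equiv r-1$. Thus $p\mid r-1$, a contradiction.

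By Lemma \ref{3.2}.1, no two irreducible relations of $U$ are disjoint. Hence every relation $x$ is irreducible and satisfies $\|x\|-2\in A$. So \eqref{window} holds with $i(x)=2(r-|I|)$ for some $I\subset[1,r]$. Lemma \ref{3.2}.2 with $t=r-1$ provides a relation $w$ with $\|w\|\le r+1$. No relation is disjoint from $w$, so the sequence $\prod g^{v_g-|w_g|}$ is dissociated. Its defect is at most $r$.

\smallskip\noindent
\emph{Proof of {\bf A1} in CASE 2.} Give an irreducible relation $y$ the colour of $\|y\|-2\in\mathcal T$. No element of $\mathcal T$ has colour $2$. By Lemma \ref{3.2}.1, two relations of colour $1$ are not disjoint, and neither are two relations of colour $3$. Nor is a relation of colour $1$ disjoint from one of colour $0$. Indeed, this would give $t\in A$ and $t',t''\in A_1$ with $t+t'=t''$, that is, $n_1-2\in A$, which is false. Thus an irreducible relation which is disjoint from a relation of colour $1$ has colour $3$.

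Lemma \ref{3.2}.2 with $t=1$ provides an irreducible relation $w$ with $\|w\|=3$. We claim that there is also an irreducible relation $w'$ with $\|w'\|=r$. Take $y_1,\ldots,y_k$ as in Lemma \ref{3.2}.2, with $t=r-2$. The numbers $\|y_i\|-2$ lie in $\mathcal T$ and have sum $2r-4$, so they lie in $\{1,r-2,r-1\}$. Assume that none of them equals $r-2$. Then either $k=2r-4$ and all of them equal $1$, or $k=r-2$ and all but one of them equal $1$. Say $\|y_1\|=3$. Since no $y_i$ has colour $3$, none of $y_2,\ldots,y_k$ is disjoint from $y_1$. Arrange the terms of $B$ in $D$ couples $\{g,-g\}$. The atom $S_{y_1}$ meets three couples, and each of $S_{y_2},\ldots,S_{y_k}$ must contain the second term of one of these. Hence $k\le4$. This leaves only $r=5$ and $k=3$, with norms $3,3,6$. But then $y_3=-y_1-y_2$ without cancellation, so $S_{y_3}=S_{-y_1}S_{-y_2}$ is not an atom. This proves the claim.

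The relations $w$ and $w'$ have colours $1$ and $3$, so no irreducible relation is disjoint from each of them. Therefore
\[
U_0=\prod g^{\,v_g-\max\{|w_g|,|w'_g|\}}
\]
is dissociated. It arises from $U$ by deleting at most $r+3$ terms, so its defect is at most $r+2$. Let $x$ be a relation with a decomposition into $m$ parts. The parts are disjoint, and each of them needs one of the deleted terms. Thus $m\le r+3$. Since $\|x\|-2m\in\mathcal T$ has offset in $[-r-1,r-1]$, the congruence \eqref{window} holds with $i(x)\in[0,4r+4]$. Finally, $360\rho\le1000r\le q$. This proves {\bf A1}.

\smallskip
From now on we use the notation of Proposition \ref{3.4}. We call the $\mu=1+\delta-r$ terms of $U$ outside $\{g_1,\ldots,g_s\}$ the \emph{extra terms}. By Proposition \ref{3.4}.1 and \ref{3.4}.3, every relation has a nonzero entry at an extra term. Hence $\mu\ge1$, and every decomposition of a relation has at most $\mu$ parts. In CASE 1 we have $\delta\le r$, and so $\mu=1$.

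\smallskip\noindent
{\bf A2.} \emph{We have $s=r$, $K=T_r$, $x^*_{g_j}=-\delta_j$ for all $j$, and $\sum_jb_jg_j=0$. Moreover, either $\mu=1$ and}
\[
U=(g_1+\ldots+g_r)\prod_{j}g_j^{b_j-1},
\]
\emph{or $\mu=2$ and there are distinct $a,c\in[1,r]$ with}
\[
U=(g_a+g_c)\Big(\sum_{j\ne a}g_j\Big)\,g_c^{b_c-2}\prod_{j\ne c}g_j^{b_j-1}.
\]

\smallskip\noindent
\emph{Proof of {\bf A2}.} Decompose $x^*$ into $m\le\mu$ parts. Since $\|x^*\|\equiv\mu+\delta=r-1+2\mu\pmod q$, the element $t=\|x^*\|-2m$ of $\mathcal T$ is congruent to $r-1+2(\mu-m)$. In CASE 1 we have $m=\mu=1$, and hence $t=r-1$. In CASE 2 the offset of $t$ is $r-1+2(\mu-m)$. The only element of $\mathcal T$ with offset at least $r-1$ is $r-1$ itself, so again $m=\mu$ and $t=r-1$. In that case the numbers $\|y\|-2$, taken over the parts $y$, lie in $\{1,r-2,r-1\}$ and have sum $r-1$, and at most one of them equals $1$. Thus either $\mu=1$, or $\mu=2$ and the parts have norms $3$ and $r$.

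It follows that $s\le\delta\le r+1$, and so $\mathsf d^*(K/T_s)=s-r\le1$. As $p$ is odd, we get $K=T_s$ and $s=r$. Furthermore, $\|x^*\|=r-1+2\mu=\mu+\delta$ forces $x^*_{g_j}=-\delta_j$ for all $j$. Subtracting $x^*$ from $(v_g)$ gives $\sum_jb_jg_j=0$.

If $\mu=1$, then all $\delta_j$ equal $1$, and $U$ has the first form. Let $\mu=2$. Then $\delta_c=2$ for one index $c$, and $\delta_j=1$ otherwise. The part of norm $3$ shows that one of the extra terms is $f=\sum\alpha_jg_j$, where $0\le\alpha_j\le\delta_j$ and $\sum\alpha_j=2$. Write $-f=\sum t_jg_j$ with $t_j\in[0,b_j-1]$. Then $t_c\equiv-\alpha_c\pmod q$. If $\alpha_c\ne1$, then $t_c\le b_c-2$, and $f\prod g_j^{t_j}$ is a proper zero-sum subsequence of $U$, a contradiction. Hence $f=g_a+g_c$ for some $a\ne c$. Since the extra terms have sum $\sum\delta_jg_j$, the sequence $U$ has the second form. This proves {\bf A2}.

\smallskip\noindent
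{\bf A3.} \emph{We have $b_jg_j=0$ for all $j\in[1,r]$.}

\smallskip\noindent
\emph{Proof of {\bf A3}.} Let $y\in\Z^r$ satisfy $\sum y_ig_i=0$ and $-b_i<y_i\le b_i$, and put $\|y\|=\sum|y_i|$. All $y_i$ are divisible by $q$. So adding $y_i$ to the entry of $x^*$ at $g_i$, for every $i$, produces a relation $x$ with
\[
\|x\|=r-1+2\mu+\|y\|-2\sum_{y_i>0}\delta_i .
\]
Decompose $x$ into $m\in[1,\mu]$ parts. Then $\|x\|-2m\in A$; in CASE 2 this holds because its offset is even. Comparing residues modulo $q$, we obtain
\begin{equation}\label{level}
\|y\|=\sum_{i\in I}n_i\quad\text{for some }I\subset[1,r]\text{ with }\ |I|=\sum_{y_i>0}\delta_i-(\mu-m).
\end{equation}

Since $\sum_jb_jg_j=0$ and at most one $\delta_j$ exceeds $1$, it suffices to prove the assertion for the indices $j$ with $\delta_j=1$. Assume that $b_jg_j\ne0$ for such an index, and let $l<j$ be minimal with $b_jg_j\in T_l$. By Proposition \ref{3.4}.1, there are $y^+,y^-\in\Z^r$ with $\sum y_i^\pm g_i=0$ such that
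\[
y_j^\pm=b_j,\qquad y_i^+\in[0,b_i-1]\ \text{ and }\ y_i^-\in[1-b_i,0]\quad\text{for }i\le l,
\]
and all other entries are zero. By the minimality of $l$, both $y_l^+$ and $y_l^-$ are nonzero. By Proposition \ref{3.4}.2, $y_l^+$ is a multiple of $b_j$, whence $b_l>b_j$.

For $y=y^-$, formula \eqref{level} gives $|I|\le1$, and so $\|y^-\|$ is one of the $n_i$. Next take $y=(b_1,\ldots,b_r)-y^+$, whose $j$-th entry is zero and whose other entries are positive. Here \eqref{level} gives $|I|=\delta-1-\mu+m\ge r-1$. As $\sum b_i=\sum n_i$, we have $\|y\|=\sum n_i-\|y^+\|$. Thus $\|y^+\|$ is one of the $n_i$ as well.

So $\|y^+\|$ and $\|y^-\|$ are powers of $p$ exceeding $b_j$, and hence both are divisible by $pb_j$. On the other hand,
\[
\|y^+\|+\|y^-\|=2b_j+\sum_{i\le l}(y_i^+-y_i^-).
\]
By Proposition \ref{3.4}.2, each $y_i^+-y_i^-$ is divisible by $b_l$, and hence by $pb_j$. It follows that $p\mid2$, a contradiction. This proves {\bf A3}.

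\smallskip
By {\bf A3} and Proposition \ref{3.4}.1, the tuple $(g_1,\ldots,g_r)$ is a basis of $K$ with $\ord(g_j)=b_j$. By {\bf A2}, the sequence $U$ is one of the atoms of Lemma \ref{3.3}. Therefore $A(b_1,\ldots,b_r)=A$. Indeed, in CASE 1 both sets are equal to $\mathcal T(U)$, and in CASE 2 both consist of the elements of $\mathcal T(U)$ with even offset.

For $k\in[1,r]$, compare the largest elements of the two sets which are congruent to $r-1-2k$ modulo $q$. This shows that the $k$ largest of the $b_j$ have the same sum as the $k$ largest of the $n_i$. Hence $K\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
If $r=1$, the assertion is contained in \cite[Theorem 1.1]{GS1}. Let $r\ge2$. Since $\exp(G)\ge2r+3$, Proposition \ref{2.2}.1 and Lemma \ref{2.3} show that $G'$ is a finite $p$-group with $\mathsf D(G')=\mathsf D(G)$. The set $L$ of Theorem \ref{1.3} lies in $\mathcal L(G)=\mathcal L(G')$, and so $G'\cong G$.
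\end{proof}

\begin{remark}\label{3.5}~

1. Theorem \ref{1.3} needs only one inclusion. If $G$ is as in that theorem and $K$ is a $p$-group with $\mathsf D(K)=\mathsf D(G)$ and $\mathcal L(G)\subset\mathcal L(K)$, then $K\cong G$.

2. We have not optimized the constant $1000$, but the sets used here cannot recognize groups with many small invariant factors. For example, if $G$ has sufficiently many invariant factors equal to $3$ in comparison with its exponent, then the set displayed in Theorem \ref{1.3} equals $[2,\mathsf D(G)-r+1]\cup\{\mathsf D(G)\}$, which records only $r$ and $\mathsf D(G)$. Our proof also leaves open the $2$-groups, for which the last step of {\bf A3} fails, and the groups whose order is not a prime power.
\end{remark}

\end{document}
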